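\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\en}{\mathrm{en}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\wdim}{w.dim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
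\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Existence of graded triangular bases and global dimension]{Existence of graded triangular bases\\ and global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan proved that a graded triangular basis gives standard flags for projective modules and costandard flags for injective modules. We prove the converse. It follows that triangular bases of the Cartan algebras always give rise to a refined triangular basis of the whole algebra. We then remove the Noetherian and unital hypotheses from Brundan's theorem on global dimension, obtaining a necessary and sufficient condition for finiteness. For every weight poset and every family of Cartan algebras, we find exactly which global dimensions occur. Finally, we extend the formula of Mazorchuk and Ovsienko for the global dimension to affine and semi-infinite quasi-hereditary algebras under a parity condition, and show that the formula is false without such a condition.
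\end{abstract}

\maketitle

\section{Introduction}

The morphism categories of Kac--Moody 2-categories, and their analogs for iquantum groups, have diagrammatic bases whose members factor into three pieces. Brundan \cite{B} axiomatized such bases and showed that they lead to a theory of standard modules, even though the algebras concerned are usually not Noetherian; see \cite{BWW} for an application. This article determines which algebras have such a basis, and what the basis says about global dimension.

We work over an algebraically closed field $\kk$. Algebras, modules and homological dimensions are always $\Z$-graded. An algebra $A=\bigoplus_{i,j\in\bI}1_iA1_j$ with distinguished orthogonal homogeneous idempotents $1_i$ is called \emph{Laurentian} if each $1_iA1_j$ is finite-dimensional in every degree and zero in all sufficiently negative degrees.

\begin{definition}[{\cite[Def.~1.1]{B}}]\label{def}
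Let $A$ be Laurentian. Fix a subset $\bS\subseteq\bI$, a poset $\Lambda$ in which every element has only finitely many elements below it (a \emph{lower finite} poset), and a map $\bS\to\Lambda$, $s\mapsto\dot s$, whose fibers $\bS_\lambda$ are finite. Sets of homogeneous elements $\rX(i,s)\subset 1_iA1_s$, $\rH(s,t)\subset 1_sA1_t$, $\rY(t,j)\subset 1_tA1_j$ $(i,j\in\bI,\ s,t\in\bS)$ define a \emph{graded triangular basis} if the following hold.
\begin{enumerate}
\item[(A1)] The family of all $xhy$ with $x\in\rX(i,s)$, $h\in\rH(s,t)$, $y\in\rY(t,j)$ is a basis of $A$.
\item[(A2)] $\rX(s,s)=\rY(s,s)=\{1_s\}$ for $s\in\bS$.
\item[(A3)] For distinct $s,t\in\bS$, the sets $\rX(s,t)$, $\rH(s,t)$, $\rY(s,t)$ are empty unless $\dot s>\dot t$, $\dot s=\dot t$, $\dot s<\dot t$, respectively.
\item[(A4)] Given $i\in\bI-\bS$, only finitely many of the sets $\rX(i,s)$ and $\rY(s,i)$ are non-empty.
\end{enumerate}
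\end{definition}

Put $e_\lambda:=\sum_{s\in\bS_\lambda}1_s$, and let $A_{\geq\lambda}$ be $A$ modulo the ideal generated by the $e_\mu$ with $\mu\not\geq\lambda$. A bar denotes the image in this quotient. We set
\begin{equation}\label{UV}
A_\lambda:=\bar e_\lambda A_{\geq\lambda}\bar e_\lambda,\qquad
U_\lambda:=A_{\geq\lambda}\bar e_\lambda,\qquad
V_\lambda:=\bar e_\lambda A_{\geq\lambda},
\end{equation}
and call $A_\lambda$ the \emph{Cartan algebra} of weight $\lambda$. A weight with $A_\lambda=0$ contributes nothing to the basis and can be deleted from $\Lambda$. We always assume that this has been done, so $\Lambda$ is finite if $A$ is unital.

By \cite[Th.~4.3]{B}, the irreducible $A$-modules $L(b)$ are indexed, up to degree shift, by $\bB=\coprod_\lambda\bB_\lambda$, where $\bB_\lambda$ indexes the irreducible $A_\lambda$-modules $L_\lambda(b)$. The \emph{standard module} $\Delta(b)$ is $U_\lambda\otimes_{A_\lambda}P_\lambda(b)$, where $P_\lambda(b)$ is the projective cover of $L_\lambda(b)$. The algebra $A$ is \emph{based affine quasi-hereditary} if $\bS=\Lambda$ and each $A_\lambda$ is graded local with residue field $\kk$. We will use four invariants of a weight:
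\[
d(\lambda):=\gldim A_\lambda,\qquad p(\lambda):=\pd_AU_\lambda,\qquad p'(\lambda):=\pd_{A^\op}V_\lambda,
\]
and the greatest length $\ell(\lambda)$ of a chain $\lambda=\lambda_0>\lambda_1>\dots>\lambda_\ell$. Thus $p(\lambda)$ is the largest projective dimension of a left standard module of weight $\lambda$, and $p'(\lambda)$ is the same for right modules.

The central result of \cite{B} is that the projective cover $P(b)$ of $L(b)$ has a $\Delta$-flag and its injective hull has a $\nabla$-flag, with multiplicities given by BGG reciprocity. Our results are as follows.
\begin{itemize}
\item \emph{The converse holds.} A Laurentian algebra with such flags has a graded triangular basis, once its distinguished idempotents have been split into primitive ones. There is no further hypothesis, and the algebra need not be replaced by a Morita equivalent one. See Theorem~\ref{recognition}.

\item \emph{Bases can be refined.} If each $A_\lambda$ is based affine quasi-hereditary, then so is $A$, with the lexicographic order on $\bB$ as its weight poset. The existence of this structure was left open in \cite[Sec.~12]{B}. See Theorem~\ref{refinement}.

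\item \emph{Global dimension.} In \cite[Th.~11.6]{B}, $A$ is shown to have finite global dimension if it is unital, left and right Noetherian, and all $d(\lambda)$ are finite. We show for \emph{every} algebra with a graded triangular basis that
\begin{equation}\label{mainbound}
\sup_\lambda\max\{d(\lambda),p(\lambda),p'(\lambda)\}\leq\gldim A\leq\sup_\lambda\big(d(\lambda)+p(\lambda)+p'(\lambda)\big)\leq\sup_\lambda\big(d(\lambda)+2\ell(\lambda)\big).
\end{equation}
So $\gldim A$ is finite if and only if $d$, $p$ and $p'$ are bounded. For unital $A$, this happens if and only if all $d(\lambda)$ are finite. See Theorem~\ref{bounds}.

\item \emph{The bounds are optimal.} Prescribe the poset and the Cartan algebras arbitrarily. Then the global dimensions that occur are exactly the elements of $\N\cup\{\infty\}$ from $\sup d$ to $\sup(d+2\ell)$ inclusive. See Theorem~\ref{range}.

\item \emph{An exact formula.} Let $A$ be based affine quasi-hereditary with a duality. Assume that $A$ is locally Noetherian, or merely that it satisfies condition (F) of Section~\ref{sexact}. If the numbers $d(\lambda)$ all have the same parity, then
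\begin{equation}\label{mainformula}
\gldim A=\sup_{\lambda}\big(d(\lambda)+2\pd\Delta(\lambda)\big).
\end{equation}
Theorem~\ref{exact} is a more general statement which needs no duality.
\end{itemize}
One would like \eqref{mainformula} to hold for all based affine quasi-hereditary algebras with duality. It does not: Examples~\ref{parity} and \ref{infinite} show that neither the parity condition nor (F) can be omitted. The first of them shows that the global dimension is not determined by the poset, the Cartan algebras and the functions $p,p'$.

The following remarks place these results among earlier ones.
\begin{itemize}
\item For finite-dimensional quasi-hereditary algebras, the existence of bases of this kind is due to Du and Rui \cite{DuR} and Kleshchev and Muth \cite{KM}. For finite-dimensional stratified algebras, related structures and ways of combining them appear in the work of Du \cite{Du} and Coulembier and Zhang \cite{CZ}. Like the arguments in the quasi-hereditary case, ours lifts bases from the layers of a chain of ideals.

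\item In the ungraded semi-infinite setting, the passage from a basis to flags is due to Gao, Rui and Song \cite{GRS}; see also \cite{BS}. Brundan and Stroppel \cite[Ch.~5]{BS} proved a converse by Ringel duality. It covers upper finite highest weight categories, and those upper finite fully stratified categories which are tilting-rigid with symmetric strata. Our proof uses no tilting modules, and it removes both of the last two assumptions (Corollary~\ref{ungraded}).

\item The bound $2n-2$ for the global dimension of a quasi-hereditary algebra with $n$ irreducible modules is due to Dlab and Ringel \cite{DlR}. For Noetherian affine highest weight categories, Kleshchev \cite[Th.~B and Cor.~5.25]{Kl} obtained the bound $\max d+2\max\ell$. The upper bound in \eqref{mainbound} is at least as strong and needs no chain condition. Our extremal examples are modeled on the dual extension algebras of \cite{DX}, whose global dimension was studied in \cite{Ko}.

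\item For finite-dimensional quasi-hereditary algebras with duality, \eqref{mainformula} is the theorem of Mazorchuk and Ovsienko \cite[Cor.~1]{MO}, whose proof uses complexes of tilting modules. Our argument gives a short new proof of it.
\end{itemize}
Numbered references to \cite{B} are to the arXiv version.

\section{Laurentian algebras and their modules}

Let $A$ be Laurentian. Modules $W$ satisfy $W=\bigoplus_i1_iW$. We call $W$ \emph{Laurentian} if each $1_iW$ is finite-dimensional in every degree and bounded below. We write $q$ for the upward degree shift, $\simeq$ for isomorphism up to shift, and $W^\circledast$ for the graded dual $\bigoplus_{i,n}(1_iW_{-n})^*$. Direct sums are allowed to be infinite. The following facts are from \cite[Sec.~2]{B}.
\begin{itemize}
\item An irreducible module $L$ satisfies $\End_A(L)=\kk$ and $\dim 1_iL<\infty$, and it has a finitely generated projective cover. Every finitely generated projective module is a finite direct sum of such covers. The irreducible right modules are the modules $L^\circledast$.
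\item Suppose that $A$ is unital and $W$ is Laurentian. If $\Hom_A(W,L)=0$ for all irreducible $L$, then $W=0$ \cite[Lem.~2.2]{B}. If $\Ext^1_A(W,L)=0$ for all irreducible $L$, then $W$ is projective \cite[Cor.~2.5]{B}. If $W$ is projective, it is a direct sum of finitely generated indecomposable projectives \cite[Lem.~2.4]{B}.
\end{itemize}

We write $\gldim A$ for the global dimension of the category of all graded left modules, and $\wdim A$ for the weak global dimension. The algebra $A^\en:=A\otimes_\kk A^\op$ is again Laurentian. A projective bimodule resolution of $A$ splits on either side, so tensoring it with a module gives a projective resolution of that module. Hence
\begin{equation}\label{four}
\wdim A\ \leq\ \gldim A,\ \gldim A^\op\ \leq\ \pd_{A^\en}A .
\end{equation}
We call these \emph{the four dimensions} of $A$.

\begin{lemma}\label{detect}
Let $e$ be a finite sum of distinguished idempotents. Let $W\neq0$ be a Laurentian module having a resolution by direct sums of shifted summands of $Ae$. For every integer $n$ with $0\leq n\leq\pd W$, there is an irreducible right module $L'$ with $\Tor^A_n(L',W)\neq0$.
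\end{lemma}

\begin{proof}
Suppose first that $A$ is unital and $e=1$. Iterating the surjection $A\otimes_\kk W\to W$ gives a projective resolution with Laurentian syzygies. We have $\Ext^n_A(W,L)\cong\Tor^A_n(L^\circledast,W)^\circledast$. If this vanishes for all irreducible $L$, then $W=0$ in the case $n=0$, and the $(n-1)$th syzygy is projective in the case $n\geq1$. Both possibilities are excluded by the hypotheses.

In general, let $P_\bullet\to W$ be the given resolution. Then $eP_\bullet$ is a projective resolution of $eW$ over $eAe$, and $Ae\otimes_{eAe}eP_\bullet\cong P_\bullet$. Any projective resolution of $eW$ is homotopy equivalent to $eP_\bullet$, so it induces to a projective resolution of $W$. Therefore $\pd_AW\leq\pd_{eAe}eW$ and $\Tor^A_n(L',W)\cong\Tor_n^{eAe}(L'e,eW)$. Every irreducible right $eAe$-module has the form $L'e$, so the unital case applies.
\end{proof}

The next lemma is a graded form of classical results of Eilenberg \cite{E}. For a unital Laurentian algebra $R$, let $R_{ss}$ be its quotient by the graded Jacobson radical. This is a finite product of graded matrix algebras.

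\begin{lemma}\label{unital}
If $R\neq0$ is unital and Laurentian, its four dimensions are all equal to the supremum of those $n$ for which $\Tor^R_n(R_{ss},R_{ss})\neq0$.
\end{lemma}

\begin{proof}
The irreducible right $R^\en$-modules are the tensor products $L'\otimes_\kk L$ of an irreducible right and an irreducible left $R$-module. Also $\Tor_n^{R^\en}(L'\otimes_\kk L,R)\cong\Tor^R_n(L',L)$. By Lemma~\ref{detect}, the supremum in question is $\pd_{R^\en}R$. It is at most $\wdim R$, so \eqref{four} finishes the proof.
\end{proof}

\section{The layers of a graded triangular basis}

In this section $A$ has a graded triangular basis. The \emph{weight} of a basis vector $xhy$ with $h\in\rH(s,t)$ is $\dot s=\dot t$. For a lower set $\Gamma\subseteq\Lambda$, let $J_\Gamma:=\sum_{\mu\in\Gamma}Ae_\mu A$. By \cite[Lem.~3.1]{B}, this ideal is spanned by the basis vectors with weight in $\Gamma$. We use the abbreviations $J_{<\lambda}$, $J_{\leq\lambda}$ and $J_{\not\geq\lambda}$. By the proof of \cite[Lem.~4.1]{B},
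\begin{equation}\label{free}
1_iU_\lambda\cong\bigoplus_{s\in\bS_\lambda}\ \bigoplus_{x\in\rX(i,s)}q^{\deg x}\,\bar1_sA_\lambda,\qquad
V_\lambda1_j\cong\bigoplus_{t\in\bS_\lambda}\ \bigoplus_{y\in\rY(t,j)}q^{\deg y}A_\lambda\bar1_t,
\end{equation}
the summands being generated by $\bar x$ and $\bar y$. In particular, $U_\lambda$ and $V_\lambda$ are projective over $A_\lambda$, and the standardization functor $j^\lambda_!:=U_\lambda\otimes_{A_\lambda}-$ is exact.

\begin{lemma}\label{layers}
We have $U_\lambda=Ae_\lambda/J_{<\lambda}e_\lambda$ and $V_\lambda=e_\lambda A/e_\lambda J_{<\lambda}$. If $\Gamma$ is a lower set and $\lambda$ is minimal in $\Lambda-\Gamma$, then multiplication gives a bimodule isomorphism
\[
U_\lambda\otimes_{A_\lambda}V_\lambda\xrightarrow{\ \sim\ }J_{\Gamma\cup\{\lambda\}}/J_\Gamma .
\]
\end{lemma}

\begin{proof}
By (A3), every basis vector in $Ae_\lambda$ has weight $\leq\lambda$. So $J_{\not\geq\lambda}e_\lambda=J_{<\lambda}e_\lambda$, and similarly on the other side. Since $J_{<\lambda}\subseteq J_\Gamma$, the displayed map is well defined. By \eqref{free}, its source has a basis consisting of the vectors $\bar x\otimes\bar h\bar y$ for $xhy$ of weight $\lambda$. These are sent to a basis of the target.
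\end{proof}

\begin{lemma}\label{resolution}
For $s\in\bS_\lambda$, the module $U_\lambda\bar1_s$ has a projective resolution $P_\bullet$ of length at most $\ell(\lambda)$ such that $P_0=A1_s$ and, for $n\geq1$, $P_n$ is a direct sum of shifts of modules $A1_t$ with $t\in\bS$, $\dot t<\lambda$. If all of the sets $\rY(t,u)$ $(t,u\in\bS)$ are finite, then each $P_n$ may be taken to be finitely generated.
\end{lemma}

\begin{proof}
The kernel of $A1_s\to U_\lambda\bar1_s$ is $J_{<\lambda}1_s$. By Lemma~\ref{layers} and \eqref{free}, it has a finite filtration with sections
\[
U_\mu\otimes_{A_\mu}V_\mu1_s\cong\bigoplus_{t\in\bS_\mu}\ \bigoplus_{y\in\rY(t,s)}q^{\deg y}U_\mu\bar1_t\qquad(\mu<\lambda).
\]
Now use induction on $\ell(\lambda)$ and the horseshoe lemma.
\end{proof}

In particular $p(\lambda)\leq\ell(\lambda)$, as in \cite[Lem.~11.1]{B}, and Lemma~\ref{detect} applies to $U_\lambda$ with $e=\sum_{\mu\leq\lambda}e_\mu$. The same statements hold for $V_\lambda$, because Definition~\ref{def} is left-right symmetric.

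\section{Existence of graded triangular bases}

Now let $A$ be any Laurentian algebra. Let $L(b)$ $(b\in\bB)$ be its irreducible modules up to shift, with projective covers $P(b)$. A \emph{weight function} is a surjection $\bB\to\Lambda$, $b\mapsto\dot b$, with finite fibers $\bB_\lambda$, where $\Lambda$ is a lower finite poset. Given one, let $\Delta(b)$ be the largest quotient of $P(b)$ which has no subquotient $\simeq L(c)$ with $\dot c\not\geq\dot b$.

\begin{definition}
We say that $A$ is \emph{left stratified} if each $P(b)$ has a finite filtration whose top section is $\Delta(b)$ and whose other sections are direct sums of shifts of modules $\Delta(c)$ with $\dot c<\dot b$. It is \emph{right stratified} if the same holds for right modules, with $L(b)^\circledast$ given the weight $\dot b$.
\end{definition}

On applying $\circledast$, the second condition becomes the statement that the injective hull of each $L(b)$ has a $\nabla$-flag. A graded triangular basis determines a weight function, and then the two definitions of $\Delta(b)$ agree \cite[Sec.~4]{B}.

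To \emph{split} the distinguished idempotents means to replace each $1_i$ by finitely many orthogonal homogeneous idempotents with sum $1_i$. This changes neither the algebra nor its modules.

\begin{theorem}\label{recognition}
For a Laurentian algebra $A$ with a weight function, the following are equivalent.
\begin{enumerate}
\item[(a)] After splitting idempotents, $A$ has a graded triangular basis with poset $\Lambda$ which determines the given weight function.
\item[(b)] There is a basis as in \textup{(a)} with $\bS=\bB$ and $A1_b\simeq P(b)$ for all $b\in\bB$.
\item[(c)] $A$ is left and right stratified.
\item[(d)] $A$ is left stratified, and $\Hom_A(P(c),\Delta_\lambda)$ is a projective right $\End_A(\Delta_\lambda)^\op$-module for all $c\in\bB$ and $\lambda\in\Lambda$, where $\Delta_\lambda:=\bigoplus_{b\in\bB_\lambda}\Delta(b)$.
\end{enumerate}
\end{theorem}

The proof requires some preparation. The degree zero part of $1_iA1_i$ is finite-dimensional, so we may split the distinguished idempotents into primitive ones. Then each $A1_i$ is a shift of some $P(b)$, and each $b$ arises in this way. For each $b$, choose one such index $i$ and rename it $b$. After shifting $L(b)$ we have $\bB\subseteq\bI$ and $P(b)=A1_b$. Also $A=\sum_{b}A1_bA$, because $A1_i\simeq A1_b$ implies $1_i\in A1_bA$.

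Put $e_\lambda:=\sum_{b\in\bB_\lambda}1_b$, and define $J_\Gamma$, $A_{\geq\lambda}$, $A_\lambda$, $U_\lambda$, $V_\lambda$ by the same formulas as before. We say that $\mu$ is a \emph{weight} of a module $W$ if $e_\mu W\neq0$. A module has a subquotient $\simeq L(c)$ exactly when $1_c$ does not annihilate it. So $\Delta(b)=U_\lambda\bar1_b$ for $b\in\bB_\lambda$. Consequently $\Delta_\lambda=U_\lambda$, $\End_A(\Delta_\lambda)^\op=A_\lambda$ and $\Hom_A(P(c),\Delta_\lambda)=1_cU_\lambda$. The idempotents $\bar1_b$ $(b\in\bB_\lambda)$ of $A_\lambda$ are primitive, since a non-zero quotient of a local algebra is local.

\begin{lemma}\label{kernels}
If $A$ is left stratified, then $J_{\not\geq\lambda}e_\lambda=J_{<\lambda}e_\lambda$ and $e_\lambda J_{\not\geq\lambda}=e_\lambda J_{<\lambda}$.
\end{lemma}

\begin{proof}
The kernel of $Ae_\lambda\to U_\lambda$ is $J_{\not\geq\lambda}e_\lambda$. By assumption it has a finite filtration whose sections are generated by vectors of weights $<\lambda$. So it is itself generated by such vectors, which gives the first equality.

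For the second, we show by induction on $\ell(\mu)$ that $e_\lambda Ae_\mu\subseteq J_{<\lambda}$ whenever $\mu\not\geq\lambda$. This is clear if $\mu<\lambda$. Otherwise $\lambda\not\geq\mu$, so $e_\lambda U_\mu=0$. The first equality then gives $e_\lambda Ae_\mu\subseteq\sum_{\nu<\mu}e_\lambda Ae_\nu A$. Each $\nu$ here satisfies $\nu\not\geq\lambda$, so the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{sorting}
Suppose that $A$ is left stratified, and let $j\in\bI$. Then $V_\lambda1_j$ is a direct sum of shifts of modules $A_\lambda\bar1_c$ $(c\in\bB_\lambda)$. Moreover, $A1_j$ has a finite filtration whose non-zero sections are the non-zero modules among the $U_\lambda\otimes_{A_\lambda}V_\lambda1_j$, each taken once.
\end{lemma}

\begin{proof}
Call a direct sum $N$ of shifts of modules $\Delta(c)$ $(c\in\bB_\mu)$ a \emph{layer of type} $\mu$. Then $e_\mu N$ is a direct sum of shifts of modules $A_\mu\bar1_c$, and $N\cong U_\mu\otimes_{A_\mu}e_\mu N$.

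For $c\in\bB_\mu$, the kernel of $P(c)\to\Delta(c)$ is generated by vectors of weights $<\mu$. Hence $\Ext^1_A(\Delta(c),W)=0$ if $W$ has no weight $<\mu$. All weights of a layer of type $\nu$ are $\geq\nu$. It follows that an extension with a layer of type $\mu$ as quotient and a layer of type $\nu$ as submodule splits unless $\nu<\mu$.

Since $A$ is left stratified and $\Lambda$ is lower finite, $A1_j$ has a finite filtration by layers. Let $N_\mu$ be the direct sum of its sections of type $\mu$. Take any total order refining the order on $\Lambda$. By the previous paragraph, we can interchange and merge adjacent sections until the sections are the modules $N_\mu$, with types increasing from bottom to top in this total order.

Given $\lambda$, choose the total order so that the weights $\not\geq\lambda$ come first and $\lambda$ comes next. The layers of types $\not\geq\lambda$ then make up a submodule generated by vectors of weights $\not\geq\lambda$, and the quotient has only weights $\geq\lambda$. This quotient is therefore $A_{\geq\lambda}\bar1_j$. Its bottom section is $N_\lambda$, and its other sections do not have $\lambda$ as a weight. Thus $V_\lambda1_j\cong e_\lambda N_\lambda$, and both assertions follow.
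\end{proof}

\begin{proof}[Proof of Theorem~\ref{recognition}]
The implication (b)$\Rightarrow$(a) is trivial. The implication (a)$\Rightarrow$(c) is \cite[Cor.~8.4 and Rem.~6.8]{B} for $A$ and $A^\op$. Lemma~\ref{sorting} for $A^\op$ gives (c)$\Rightarrow$(d).

Assume (d). Each $1_iU_\lambda$ is a shift of some $1_cU_\lambda$. So it is a Laurentian projective right $A_\lambda$-module, hence a direct sum of shifts of modules $\bar1_bA_\lambda$ $(b\in\bB_\lambda)$. Lifting the generators of these summands gives homogeneous sets $\rX(i,b)\subset1_iA1_b$ for which the first decomposition in \eqref{free} holds. If $i\in\bB_\lambda$, then $1_iU_\lambda=\bar1_iA_\lambda$, and we use the single generator $1_i$. Using Lemma~\ref{sorting}, choose sets $\rY(c,j)$ in the same way, so that the second decomposition in \eqref{free} holds. For $b,c\in\bB_\lambda$, let $\rH(b,c)\subset1_bA1_c$ lift a homogeneous basis of $\bar1_bA_\lambda\bar1_c$. Let $\rH(b,c):=\varnothing$ if $\dot b\neq\dot c$.

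If $A1_i\simeq P(a)$, then $1_iU_\lambda$ and $V_\lambda1_i$ vanish unless $\lambda\leq\dot a$. This and our choices give (A2)--(A4). It remains to check (A1).

Let $\rX_\lambda$, $\rH_\lambda$, $\rY_\lambda$ be the sets of elements chosen for the weight $\lambda$. By Lemma~\ref{kernels},
\begin{gather*}
Ae_\lambda\subseteq\sum_{x\in\rX_\lambda}xAe_\lambda+J_{<\lambda},\qquad
e_\lambda A\subseteq\sum_{y\in\rY_\lambda}e_\lambda Ay+J_{<\lambda},\\
e_\lambda Ae_\lambda\subseteq\operatorname{span}\rH_\lambda+J_{<\lambda}.
\end{gather*}
So the products $xhy$ of weight $\lambda$ span $Ae_\lambda A$ modulo $J_{<\lambda}$. By induction on $\ell(\lambda)$, the products of all weights span $\sum_\lambda Ae_\lambda A=A$.

Fix $i,j\in\bI$ and $n\in\Z$. By \eqref{free}, the number of triples $(x,h,y)$ of weight $\lambda$ and total degree $n$ belonging to $1_iA1_j$ is $\dim(1_iU_\lambda\otimes_{A_\lambda}V_\lambda1_j)_n$. By Lemma~\ref{sorting}, these numbers add up to $\dim(1_iA1_j)_n$, which is finite. A spanning family of that size is a basis, so (A1) holds.

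Finally, the only weight of $L(b)$ is $\dot b$. Hence this basis determines the given weight function.
\end{proof}

In (b), the semisimple quotient of $A_\lambda$ is $\prod_{b\in\bB_\lambda}\kk$. So $A$ is a based affine stratified algebra in the sense of \cite[Rem.~4.2]{B}, and it is based affine quasi-hereditary when the weight function is bijective. Condition (d) holds for the affine quasi-hereditary algebras of \cite{Kl}, with the order reversed. Thus all of those algebras are based.

\begin{corollary}\label{ungraded}
Every upper finite fully stratified category in the sense of \cite{BS} is equivalent to the category of locally finite-dimensional modules over an upper finite based stratified algebra.
\end{corollary}

\begin{proof}
Such a category consists of the locally finite-dimensional modules over a locally finite-dimensional locally unital algebra. Its indecomposable projectives have $\Delta$-flags and its indecomposable injectives have $\nabla$-flags. Place the algebra in degree zero, reverse the order, and apply (c)$\Rightarrow$(b).
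\end{proof}

\section{Refinement}

Let $A$ have a graded triangular basis. Suppose that each $A_\lambda$ has a graded triangular basis of its own, with poset $\Lambda_\lambda$ and standard modules $\Delta_\lambda(b)$ $(b\in\bB_\lambda)$. The distinguished idempotents used for $A_\lambda$ need not be related to those of $A$. Order $\tilde\Lambda:=\coprod_\lambda\Lambda_\lambda$ lexicographically: for $\alpha\in\Lambda_\lambda$ and $\beta\in\Lambda_\mu$, declare $\alpha\leq\beta$ if $\lambda<\mu$, or if $\lambda=\mu$ and $\alpha\leq\beta$ in $\Lambda_\lambda$. Each $\Lambda_\lambda$ is finite, so $\tilde\Lambda$ is lower finite. The weight functions of the algebras $A_\lambda$ combine to a weight function $\bB\to\tilde\Lambda$, $b\mapsto\ddot b$.

\begin{theorem}\label{refinement}
After splitting idempotents, $A$ has a graded triangular basis with poset $\tilde\Lambda$ whose standard modules are the modules $j^\lambda_!\Delta_\lambda(b)$.

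If every $A_\lambda$ is based affine quasi-hereditary, this basis makes $A$ a based affine quasi-hereditary algebra with poset $\tilde\Lambda=\bB$. Its standard, proper standard, costandard and proper costandard modules are then the pure modules of \cite[Sec.~12]{B}.
\end{theorem}

\begin{proof}
Put $D(b):=j^\lambda_!\Delta_\lambda(b)$ for $b\in\bB_\lambda$. The algebra $A_\lambda$ is left stratified and $j_!^\lambda$ is exact. So $\Delta(b)=j_!^\lambda P_\lambda(b)$ has a finite filtration with top section $D(b)$ and other sections that are direct sums of shifts of modules $D(a)$ with $\ddot a<\ddot b$. Insert these filtrations into the $\Delta$-flag of $P(b)$. Only finitely many labels are involved, so we obtain a finite filtration of $P(b)$ of the same kind.

Suppose that $D(b)$ has a subquotient $\simeq L(c)$. Then either $\dot c>\lambda$, or $\dot c=\lambda$ and $L_\lambda(c)$ occurs in $e_\lambda D(b)=\Delta_\lambda(b)$. In both cases $\ddot c\geq\ddot b$. On the other hand, each $D(a)$ is a quotient of $P(a)$. So every non-zero quotient of the kernel of $P(b)\to D(b)$ has a subquotient $\simeq L(a)$ with $\ddot a<\ddot b$. Therefore $D(b)$ is the standard module for the refined weight function, and $A$ is left stratified for that function. The same argument applies to right modules, and Theorem~\ref{recognition}(b) supplies the basis.

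In the quasi-hereditary case the refined weight function is bijective, and $D(b)$ is by definition the pure standard module. In a based affine quasi-hereditary algebra, a proper standard module is the quotient of the standard module by the images of all endomorphisms in the radical of its endomorphism algebra. The functor $j^\lambda_!$ is exact, fully faithful and preserves direct sums, so it commutes with this construction. This identifies the proper standard modules. The other two families are the duals of the corresponding right modules, and $\circledast$ interchanges standardization with costandardization \cite[Sec.~5]{B}.
\end{proof}

Some splitting of idempotents is unavoidable, as one sees from a matrix algebra with a single distinguished idempotent. We do not claim that the new basis consists of products of the given basis vectors.

\section{Homological dimensions}

Let $A$ be any algebra with a graded triangular basis, and put
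\[
\delta(\lambda):=d(\lambda)+p(\lambda)+p'(\lambda).
\]
We can well-order $\Lambda$ compatibly with its partial order, for instance by listing weights according to $\ell(\lambda)$. The initial segments $\Gamma$ are lower sets. By Lemma~\ref{layers}, the ideals $J_\Gamma$ form a continuous well-ordered filtration of $A$ with sections $U_\lambda\otimes_{A_\lambda}V_\lambda$.

\begin{lemma}\label{layerpd}
We have $\pd_{A^\en}(U_\lambda\otimes_{A_\lambda}V_\lambda)\leq\delta(\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $d(\lambda)$ is finite. By Lemma~\ref{unital}, $A_\lambda$ has a projective bimodule resolution $Q_\bullet$ of length $d(\lambda)$. As $U_\lambda$ and $V_\lambda$ are projective over $A_\lambda$, the complex $U_\lambda\otimes_{A_\lambda}Q_\bullet\otimes_{A_\lambda}V_\lambda$ resolves $U_\lambda\otimes_{A_\lambda}V_\lambda$. Its terms are summands of direct sums of shifts of $U_\lambda\otimes_\kk V_\lambda$. The tensor product of projective resolutions of the two factors shows that this bimodule has projective dimension at most $p(\lambda)+p'(\lambda)$.
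\end{proof}

\begin{lemma}\label{cartantor}
For a right $A_\lambda$-module $W'$ and a left $A_\lambda$-module $W$, we have
\[
\Tor^A_n(W'\otimes_{A_\lambda}V_\lambda,\ U_\lambda\otimes_{A_\lambda}W)\cong\Tor^{A_\lambda}_n(W',W).
\]
\end{lemma}

\begin{proof}
Put $Z:=W'\otimes_{A_\lambda}V_\lambda$. Then $Ze_\lambda=W'$, and $Ze_\mu=0$ for $\mu<\lambda$. By Lemma~\ref{resolution}, $Z\otimes_AU_\lambda=W'$ and $\Tor_n^A(Z,U_\lambda)=0$ for $n\geq1$. If $Q_\bullet\to W$ is a projective resolution, then $U_\lambda\otimes_{A_\lambda}Q_\bullet$ is therefore a resolution of $U_\lambda\otimes_{A_\lambda}W$ by modules that are acyclic for $Z\otimes_A-$. Applying this functor to it gives $W'\otimes_{A_\lambda}Q_\bullet$.
\end{proof}

\begin{theorem}\label{bounds}
For every algebra $A$ with a graded triangular basis,
\[
\sup_\lambda\max\{d(\lambda),p(\lambda),p'(\lambda)\}\leq\wdim A\leq\pd_{A^\en}A\leq\sup_\lambda\delta(\lambda)\leq\sup_\lambda\big(d(\lambda)+2\ell(\lambda)\big).
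\]
\end{theorem}

\begin{proof}
Lemmas~\ref{detect} and \ref{resolution} show that $p(\lambda),p'(\lambda)\leq\wdim A$. Lemmas~\ref{unital} and \ref{cartantor} show that $d(\lambda)\leq\wdim A$. The second inequality is in \eqref{four}.

Auslander's lemma \cite[Prop.~3]{Aus} states that a module with a continuous well-ordered filtration whose sections have projective dimension $\leq n$ itself has projective dimension $\leq n$. Together with Lemma~\ref{layerpd}, it gives the third inequality. The last follows from Lemma~\ref{resolution}.
\end{proof}

By \eqref{four}, this proves \eqref{mainbound}. It also has the following immediate consequences.

\begin{corollary}\label{finite}
We have $\pd_{A^\en}A\leq3\wdim A$. So if one of the four dimensions of $A$ is finite then all are, and this happens if and only if $d$, $p$ and $p'$ are bounded on $\Lambda$.

If chains in $\Lambda$ have bounded length, it happens if and only if $d$ is bounded. In particular, a unital algebra with a graded triangular basis has finite global dimension if and only if all of its Cartan algebras do.
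\end{corollary}

The last assertion applies to the truncation $eAe$, where $e=\sum_{\lambda\in\Gamma}e_\lambda$ and $\Gamma$ is any finite lower set. Indeed, this algebra inherits a graded triangular basis with Cartan algebras $A_\lambda$ $(\lambda\in\Gamma)$ \cite[Sec.~9]{B}.

For unital $A$ the four dimensions coincide, by Lemma~\ref{unital}. In general they need not.

\begin{example}
Let $T=\{0<1<2<\dots<\infty\}$. Let $A$ have basis $u_{ij}$ $(i\geq j$ in $T)$, placed in degree zero, with $1_i=u_{ii}$ and $u_{ij}u_{jk}=u_{ik}$. Take $\bI=\bS=\Lambda=T$ with the order $\infty\prec0\prec1\prec\cdots$. Factoring $u_{ij}$ through the $\prec$-least element of the interval $[j,i]$ gives a graded triangular basis with all $A_\lambda=\kk$.

Every non-zero submodule of $A1_j$ is isomorphic to some $A1_i$. So $\gldim A=1$, and Theorem~\ref{bounds} gives $\gldim A^\op\leq2$. The right submodule of $1_\infty A$ spanned by the $u_{\infty j}$ with $j<\infty$ is a quotient of $\bigoplus_{j<\infty}1_jA$, but it has no non-zero map to any of these summands. It is therefore not projective, and $\gldim A^\op=2$.
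\end{example}

\section{An exact formula}\label{sexact}

In this section $A$ is based affine quasi-hereditary, so that $\bB=\Lambda$ and $U_\lambda=\Delta(\lambda)$. We impose the following condition.
\begin{enumerate}
\item[(F)] For each $\lambda$, either $A_\lambda$ is finite-dimensional, or both of the $A$-modules $U_\lambda$ and $V_\lambda$ have resolutions by finitely generated projectives.
\end{enumerate}
This holds if the finitely generated projective left and right modules are Noetherian. By Lemma~\ref{resolution}, it also holds if all of the sets $\rX(s,t)$ and $\rY(s,t)$ $(s,t\in\bS)$ are finite.

\begin{lemma}\label{corner}
Let $R$ be a unital Laurentian algebra which is graded local with residue field $\kk$ and has finite global dimension $d$. Let $C'$ be a non-negative chain complex of projective right $R$-modules, and $C$ a non-negative chain complex of left $R$-modules. Suppose that their homology vanishes above degrees $a$ and $b$, respectively, and that $H_a(C')$ and $H_b(C)$ have non-zero socles. Then $H_n(C'\otimes_RC)$ is zero for $n>a+b+d$ and non-zero for $n=a+b+d$.
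\end{lemma}

\begin{proof}
The K\"unneth spectral sequence \cite[Sec.~5.7]{We} reads
\[
E^2_{s,t}=\bigoplus_{t'+t''=t}\Tor^R_s(H_{t'}(C'),H_{t''}(C))\ \Longrightarrow\ H_{s+t}(C'\otimes_RC).
\]
It is supported in the region $s\leq d$, $t\leq a+b$. This gives the vanishing, and it identifies $H_{a+b+d}(C'\otimes_RC)$ with the corner term $\Tor_d^R(H_a(C'),H_b(C))$. Since $\Tor^R_{d+1}=0$, the bifunctor $\Tor^R_d$ preserves injections in each variable. So the corner term contains a shift of $\Tor_d^R(\kk,\kk)$, which is non-zero by Lemma~\ref{unital}.
\end{proof}

\begin{theorem}\label{exact}
Let $A$ be a based affine quasi-hereditary algebra satisfying \textup{(F)}, and put $D:=\sup_\lambda\delta(\lambda)$.
\begin{enumerate}
\item We have $\wdim A\geq d(\lambda)+\max\{p(\lambda),p'(\lambda)\}$ for all $\lambda$.
\item Suppose that $D=\infty$, or that there is a weight $\lambda$ with $\delta(\lambda)=D$ such that no $\mu<\lambda$ has $\delta(\mu)=D-1$. Then the four dimensions of $A$ are all equal to $D$.
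\end{enumerate}
\end{theorem}

\begin{proof}
If $D=\infty$, both parts follow from Theorem~\ref{bounds}. So assume that $D$ is finite.

Take projective resolutions $P_\bullet$ of $L:=\bigoplus_\nu L(\nu)$ and $P'_\bullet$ of $L':=\bigoplus_\nu L(\nu)^\circledast$. For $\mu\in\Lambda$, set
\[
C'_\mu:=P'_\bullet\otimes_AU_\mu,\qquad C_\mu:=V_\mu\otimes_AP_\bullet .
\]
By \eqref{free}, these are complexes of projective $A_\mu$-modules. The homology of $C'_\mu$ is $\bigoplus_\nu\Tor^A_*(L(\nu)^\circledast,U_\mu)$. It vanishes above degree $p(\mu)$, and it is non-zero in that degree by Lemma~\ref{detect}. By (F), either $A_\mu$ is finite-dimensional or each summand of this top homology is finite-dimensional. In both cases the top homology has non-zero socle. The same applies to $C_\mu$ in degree $p'(\mu)$.

\smallskip\noindent
(1) Apply Lemma~\ref{corner} with $C'=C'_\lambda$ and $C=\kk$. It shows that $\Tor^A_n(L',U_\lambda\otimes_{A_\lambda}\kk)\neq0$ for $n=p(\lambda)+d(\lambda)$. The bound involving $p'(\lambda)$ is symmetric.

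\smallskip\noindent
(2) In view of Theorem~\ref{bounds}, it suffices to show that $\Tor_D^A(L',L)\neq0$. This space is $H_D(F)$, where $F:=P'_\bullet\otimes_AP_\bullet$. Projective modules are flat, so each lower set $\Gamma$ gives a subcomplex $F_\Gamma:=P'_\bullet\otimes_AJ_\Gamma\otimes_AP_\bullet$ of $F$. By Lemma~\ref{layers}, adding a weight $\mu$ to $\Gamma$ adds the section
\[
G_\mu:=C'_\mu\otimes_{A_\mu}C_\mu .
\]
By Lemma~\ref{corner}, the top non-zero homology of $G_\mu$ lies in degree $\delta(\mu)$.

Choose $\lambda$ minimal among the weights satisfying the hypothesis. Then $\delta(\mu)\leq D-2$ for every $\mu<\lambda$, so $H_{D-1}(F_{<\lambda})=0$. Therefore $H_D(F_{\leq\lambda})$ surjects onto $H_D(G_\lambda)\neq0$.

The quotient $F/F_{\leq\lambda}$ has a continuous well-ordered filtration with sections of the form $G_\mu$, and $H_{D+1}(G_\mu)=0$ for all $\mu$. Homology commutes with direct limits, so $H_{D+1}(F/F_{\leq\lambda})=0$. Hence $H_D(F_{\leq\lambda})$ embeds in $H_D(F)$, and the latter is non-zero.
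\end{proof}

As in \cite[Sec.~5]{B}, a \emph{duality} is a graded anti-automorphism of $A$ fixing every $1_i$. Twisting by it turns $U_\lambda$ into $V_\lambda$, so that $p=p'$.

\begin{corollary}\label{MOaffine}
Let $A$ be a based affine quasi-hereditary algebra with a duality, satisfying \textup{(F)}. Then
\[
\sup_\lambda\big(d(\lambda)+\pd\Delta(\lambda)\big)\leq\gldim A\leq\sup_\lambda\big(d(\lambda)+2\pd\Delta(\lambda)\big).
\]
The upper bound is attained if all $d(\lambda)$ have the same parity.
\end{corollary}

\begin{proof}
Under the parity hypothesis, no two of the numbers $\delta(\lambda)=d(\lambda)+2p(\lambda)$ differ by one. Apply Theorems~\ref{bounds} and \ref{exact}.
\end{proof}

When all $A_\lambda=\kk$, both (F) and the parity condition are automatic, and we obtain
\[
\gldim A=2\sup_\lambda\pd\Delta(\lambda).
\]
Only the equality $p=p'$ was used, and this also follows from the existence of a duality on the category of locally finite-dimensional modules which fixes the irreducibles. By Theorem~\ref{recognition}, the formula therefore holds for the algebra underlying any upper finite highest weight category with such a duality. For finite-dimensional algebras it is the result of \cite{MO}.

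\section{Optimality}

Fix a lower finite poset $\Lambda$ and non-zero unital Laurentian algebras $R_\lambda$ $(\lambda\in\Lambda)$. Put $K:=\bigoplus_\lambda R_\lambda$, with distinguished idempotents $1_\lambda$, and $K_{ss}:=\bigoplus_\lambda(R_\lambda)_{ss}$. Let $M$ and $N$ be $K$-bimodules with the following properties.
\begin{itemize}
\item The spaces $1_\lambda M1_\mu$ and $1_\mu N1_\lambda$ are Laurentian, and they are zero unless $\lambda>\mu$.
\item Each $1_\lambda M1_\mu$ is a free right $R_\mu$-module, and each $1_\mu N1_\lambda$ is a free left $R_\mu$-module.
\end{itemize}
Let $A(M,N)$ be the tensor algebra of $M\oplus N$ over $K$, modulo the relations $MM=NN=NM=0$. Thus
\[
A:=A(M,N)=K\oplus M\oplus N\oplus(M\otimes_KN).
\]
This algebra is Laurentian, because $\Lambda$ is lower finite. It has a graded triangular basis with $\bI=\bS=\Lambda$ and $A_\lambda=R_\lambda$. Namely, let $\rH(\lambda,\lambda)$ be a homogeneous basis of $R_\lambda$, and for $\lambda>\mu$ let $\rX(\lambda,\mu)$ and $\rY(\mu,\lambda)$ be homogeneous bases of the free modules above.

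We regard $K$-modules as $A$-modules annihilated by $M$ and $N$. Tensor powers of $M$ and $N$ are taken over $K$.

\begin{lemma}\label{torformula}
For a right $K$-module $W'$ and a left $K$-module $W$,
\[
\Tor_n^A(W',W)\cong\bigoplus_{i+j+s=n}\Tor^K_s\big(W'\otimes_KN^{\otimes j},\ M^{\otimes i}\otimes_KW\big).
\]
Moreover, $p(\lambda)<j$ if $N^{\otimes j}1_\lambda=0$, and $p'(\lambda)<i$ if $1_\lambda M^{\otimes i}=0$.
\end{lemma}

\begin{proof}
Let $U:=\bigoplus_\lambda U_\lambda=A/AN$. As a right $K$-module this is $K\oplus M$, which is projective. There is an exact sequence of $(A,K)$-bimodules
\[
0\to U\otimes_KN\to A\to U\to0 .
\]
Each $N^{\otimes j}$ is a projective left $K$-module. Tensoring with these and splicing gives a bimodule resolution
\[
\cdots\to A\otimes_KN^{\otimes2}\to A\otimes_KN\to A\to U\to0
\]
whose terms are projective as left $A$-modules. This proves the assertion about $p$. The one about $p'$ is symmetric.

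Let $Q_\bullet\to W$ be a projective resolution over $K$. The total complex of $A\otimes_KN^{\otimes\bullet}\otimes_KQ_\bullet$ is a projective resolution of $U\otimes_KW$. Since $W'N=0$, the differential in the first direction vanishes after applying $W'\otimes_A-$. Hence
\begin{equation}\label{half}
\Tor_n^A(W',U\otimes_KW)\cong\bigoplus_{j+s=n}\Tor_s^K(W'\otimes_KN^{\otimes j},W).
\end{equation}

Now consider the exact sequence $0\to M\otimes_KW\to U\otimes_KW\to W\to0$. Its first term is again annihilated by $M$ and $N$. Introduce a second grading, with $M$ in degree $1$ and $K,N,W,W'$ in degree $0$. The space \eqref{half} lies in degree $0$, whereas $\Tor^A_n(W',M\otimes_KW)$ lies in degrees $\geq1$. So the map between them in the long exact sequence is zero, and
\[
\Tor_n^A(W',W)\cong\Tor^A_n(W',U\otimes_KW)\oplus\Tor_{n-1}^A(W',M\otimes_KW).
\]
The formula follows by induction on $n$.
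\end{proof}

\begin{theorem}\label{range}
Let $\Lambda$ be a non-empty lower finite poset. Let $R_\lambda$ $(\lambda\in\Lambda)$ be non-zero unital Laurentian algebras, and put $d(\lambda):=\gldim R_\lambda$. An element $n\in\N\cup\{\infty\}$ is the global dimension of an algebra having a graded triangular basis with poset $\Lambda$ and Cartan algebras $R_\lambda$ if and only if
\[
\sup_\lambda d(\lambda)\leq n\leq\sup_\lambda\big(d(\lambda)+2\ell(\lambda)\big).
\]
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{bounds}. For sufficiency, let $E$ and $E'$ be sets of pairs $(\lambda,\mu)$ with $\lambda>\mu$, and take
\[
M:=\bigoplus_{(\lambda,\mu)\in E}(R_\lambda)_{ss}\otimes_\kk R_\mu,\qquad
N:=\bigoplus_{(\lambda,\mu)\in E'}R_\mu\otimes_\kk(R_\lambda)_{ss}.
\]
Let $a(\lambda)$ be the greatest length of a descending chain from $\lambda$ all of whose steps lie in $E$. Define $b(\lambda)$ in the same way using $E'$. We claim that
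\begin{equation}\label{ab}
\gldim A(M,N)=\sup_\lambda\big(d(\lambda)+a(\lambda)+b(\lambda)\big).
\end{equation}

Lemma~\ref{torformula} gives $p\leq b$ and $p'\leq a$. So the inequality $\leq$ follows from Theorem~\ref{bounds}.

For the reverse inequality, put $i:=a(\lambda)$ and $j:=b(\lambda)$. The left $R_\lambda$-module $1_\lambda M^{\otimes i}\otimes_KK_{ss}$ is the direct sum of the modules $(R_{\lambda_0})_{ss}\otimes_\kk\cdots\otimes_\kk(R_{\lambda_i})_{ss}$ over all chains $\lambda=\lambda_0>\dots>\lambda_i$ with steps in $E$. So it is a non-zero direct sum of shifts of $(R_\lambda)_{ss}$. The same is true of the right module $K_{ss}\otimes_KN^{\otimes j}1_\lambda$. By Lemma~\ref{torformula}, $\Tor^A_{i+j+s}(K_{ss},K_{ss})$ therefore contains a copy of $\Tor_s^{R_\lambda}((R_\lambda)_{ss},(R_\lambda)_{ss})$ for every $s$. Lemma~\ref{unital} now gives \eqref{ab}.

Taking $E=E'$ to consist of all pairs realizes the upper bound. This settles the case $n=\infty$.

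If $n$ is finite, choose $\lambda$ with $d(\lambda)+2\ell(\lambda)\geq n$ and a descending chain of length $\ell(\lambda)$ from $\lambda$. Start with $E=E'=\varnothing$, when \eqref{ab} equals $\sup d$. Add the steps of the chain to $E$ one at a time, from the top downward, and then do the same for $E'$. Each addition increases $a(\mu)+b(\mu)$ by at most one for every $\mu$. At the end, \eqref{ab} is at least $n$. So it equals $n$ at some stage.
\end{proof}

We finish with the two examples which limit any further improvement of Corollary~\ref{MOaffine}.

\begin{example}\label{parity}
Consider the quiver with vertices $0$ and $1$, a loop $t$ of degree $2$ at $0$, and arrows $\alpha:0\to1$ and $\beta:1\to0$ of degree $1$. For $c\in\{0,1\}$, let $A(c)$ be its path algebra modulo the relation $\beta\alpha=ct$. This is based affine quasi-hereditary for the poset $0<1$, with
\[
\rX(1,0)=\{\alpha\},\quad\rY(0,1)=\{\beta\},\quad\rH(0,0)=\{t^m\mid m\geq0\},\quad\rH(1,1)=\{1_1\}.
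\]
It satisfies (F), and it has a duality which fixes $t$ and interchanges $\alpha$ and $\beta$. For both values of $c$ the Cartan algebras are $\kk[t]$ and $\kk$, with $p(0)=0$ and $p(1)=1$.

The algebra $A(1)$ is the path algebra of an oriented $2$-cycle, so its global dimension is $1$. The algebra $A(0)$ has global dimension $2$ by \eqref{ab}. In particular, \eqref{mainformula} fails for the Noetherian algebra $A(1)$.

More generally, for $0\leq r\leq n$ give $A(1)^{\otimes(n-r)}\otimes A(0)^{\otimes r}$ the tensor product basis, with poset $\{0,1\}^n$. By the K\"unneth formula and Lemmas~\ref{detect} and \ref{unital}, global dimension and the functions $d$ and $p$ are additive under these tensor products. So a weight with $m$ coordinates equal to $1$ has $d=n-m$ and $p=m$, independently of $r$, while the global dimension is $n+r$. The two bounds in Corollary~\ref{MOaffine} are $n$ and $2n$, and every value between them occurs.
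\end{example}

\begin{example}\label{infinite}
Take $\Lambda=\{0<1\}$, $R_0=\kk$ and $R_1=\kk[x,y]$, with $x$ and $y$ of positive degree. Let $M$ be $R_1$ viewed as an $(R_1,R_0)$-bimodule, and let $N$ be $R_1$ viewed as an $(R_0,R_1)$-bimodule. Then $A(M,N)$ is based affine quasi-hereditary with a duality. Both $d(0)=0$ and $d(1)=2$ are even. Since $p(1)=1$, the right-hand side of \eqref{mainformula} is $4$.

However, $M\otimes_KK_{ss}$ and $K_{ss}\otimes_KN$ are projective over $K$, and $M^{\otimes2}=N^{\otimes2}=0$. So Lemma~\ref{torformula} shows that the top non-zero degree of $\Tor^A_*(K_{ss},K_{ss})$ is $2$. By Lemma~\ref{unital}, the global dimension is $2$. Thus (F) cannot be omitted either.
\end{example}

\end{document}
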